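\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\FF}{\mathbb F}
\newcommand{\bC}{\mathbf C}
\newcommand{\bN}{\mathbf N}
\newcommand{\bO}{\mathbf O}
\newcommand{\bZ}{\mathbf Z}

\begin{document}
\title[A cubic bound]{A cubic bound for finite groups with\\ an irreducible character of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with an irreducible character of degree $d$, and write $|G|=d(d+e)$. Hung, Lewis and Schaeffer Fry proved that $|G|\le e^4-e^3$ if $e>1$. We prove that $|G|\le e^3$ for all large $e$, unless the character is a Gagola character or $G$ is a two-factor analogue of a $2$-transitive Frobenius group. Both the exponent and the constant in this bound are best possible.
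\end{abstract}
\maketitle

\section{Introduction}

Suppose that a finite group $G$ has a complex irreducible character $\chi$ of degree $d$. The quotient $|G|/d$ is an integer not smaller than $d$, so $|G|=d(d+e)$ for an integer $e\ge0$. When $e$ is small compared with $d$, the character $\chi$ takes up almost all of the regular character.

Y.~Berkovich \cite{Ber} showed that $e=1$ occurs just for the group of order $2$ and the $2$-transitive Frobenius groups. For $e>1$, N.~Snyder \cite{Sny} bounded $|G|$ by a function of $e$. I.\,M.~Isaacs \cite{Is2} obtained a bound $O(e^6)$, and C.~Durfee and S.~Jensen \cite{DJ} obtained $e^6-e^4$. M.\,L.~Lewis \cite[Theorem~1]{Lew} then proved that
\begin{equation}\label{lewis}
d\le e^2-e
\end{equation}
if $e>1$ and $G$ has a nontrivial abelian normal subgroup. Finally, N.\,N.~Hung, Lewis and A.\,A.~Schaeffer Fry \cite{HLS} removed the last hypothesis, so that $|G|\le e^4-e^3$ whenever $e>1$.

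This bound is attained when $e$ is a prime power. Equality forces $\chi$ to be a \emph{Gagola character}, that is, to vanish on all but two conjugacy classes \cite{Gag,HLS}. Jensen and Lewis \cite{JL} have recently studied the extremal groups and found nonsolvable ones.

In this paper we lower the exponent from $4$ to $3$, apart from two families.

\begin{theorem}\label{main}
There is a constant $e_0$ with the following property. Let $\chi\in\Irr(G)$ have degree $d$, and let $|G|=d(d+e)$ with $e\ge e_0$. Then $|G|\le e^3$, unless one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $\chi$ is a Gagola character. Then $|G|=e^2q(q-1)$, where $e$ and $q\le e$ are powers of the same prime.
\item $G$ has a normal subgroup $A=N_1\times N_2$, with $N_i$ elementary abelian of order $q_i$, such that $G/A$ permutes regularly the characters in $\Irr(A)$ that are nontrivial on both factors, and $\chi$ is induced from any one of them. Then
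\[e=q_1+q_2-1\quad\text{and}\quad |G|=q_1q_2(q_1-1)(q_2-1).\]
\end{enumerate}
\end{theorem}

The groups $\AGL_2(q)$ belong to neither family and satisfy $|G|/e^3\to1$, so the bound $e^3$ cannot be improved by a constant factor. A condition on the size of $e$ is also necessary, since there is an exception with $e=94$. We do not compute $e_0$ or list the finitely many exceptions.

Let $\mathcal M(e)$ be the largest order of a group with parameter $e$. Let $\mathcal P(e)$ be the maximum of $q_1q_2(q_1-1)(q_2-1)$ over prime powers with $q_1+q_2=e+1$, or $0$ if there are none. For large $e$, Theorem~\ref{main} determines $\mathcal M(e)$ whenever it exceeds $e^3$.

\begin{corollary}\label{cor}
If $e\ge e_0$ is not a prime power, then
\[\mathcal P(e)\le\mathcal M(e)\le\max\{\mathcal P(e),e^3\}.\]
Moreover, there is an infinite arithmetic progression of integers $e$ for which every group with parameter $e$ has order at most $e^3$.
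\end{corollary}

The proof uses the classification of finite simple groups. In Section~\ref{s:cliff} we express $d/(d+e)$ as a product of orbit densities, at most two of which differ from $1$. Section~\ref{s:lin} determines the linear groups that arise, following the usual reduction to the almost quasisimple case, as in \cite{Lie}. Sections~\ref{s:two} and~\ref{s:one} return to $G$. There we use \eqref{lewis}, and we borrow from \cite{Lew} the use of primitive prime divisors together with the Frattini argument. The treatment of involutions in Section~\ref{s:two} is close to arguments in \cite{Is2,Lew}.

The word ``large'' and the symbols $o(1)$, $O(1)$ refer to a hypothetical sequence of counterexamples in which the relevant parameter tends to infinity. We write $V^\#$ for the set of nonidentity elements of $V$. A primitive prime divisor of $p^b-1$ is a prime $r$ modulo which $p$ has order $b$; thus $r>b$. If $b\ge3$, the part of $p^b-1$ made up of such primes is at least $\Phi_b(p)/b$. The cyclotomic value $\Phi_b(p)$ exceeds any fixed power of $\log(p^b)$ when $p^b$ is large.

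\section{Clifford theory along chief factors}\label{s:cliff}

Put $G_0=G$, $M_0=1$, $\theta_0=1$ and $\chi_0=\chi$. If $M_{i-1}<G_{i-1}$, the \emph{$i$th step} consists of choosing a chief factor $M_i/M_{i-1}$ of $G_{i-1}$ and an irreducible constituent $\theta_i$ of $(\chi_{i-1})_{M_i}$. We let $G_i$ be the stabilizer of $\theta_i$ in $G_{i-1}$, and $\chi_i\in\Irr(G_i|\theta_i)$ the Clifford correspondent of $\chi_{i-1}$. Define integers
\[x_i=|G_{i-1}:G_i|\frac{\theta_i(1)}{\theta_{i-1}(1)},\qquad y_i=|M_i:M_{i-1}|\frac{\theta_{i-1}(1)}{\theta_i(1)}.\]
The process ends when $M_i=G_i$, and then
\[d=\prod x_i,\qquad d+e=\prod y_i.\]
Give $\theta\in\Irr(M_i|\theta_{i-1})$ the probability $\theta(1)^2/(\theta_{i-1}(1)^2|M_i:M_{i-1}|)$. Then $x_i/y_i$ is the probability of the $G_{i-1}$-orbit of $\theta_i$. We call the step \emph{exact} if $x_i=y_i$, and we put $m_i=y_i-x_i$. The following facts are standard; see \cite[Chapters 6, 8 and 11]{Is1}.

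\begin{enumerate}
\item[(S1)] Let $M_i/M_{i-1}$ be abelian. Either $\theta_{i-1}$ is fully ramified in $M_i$, and $x_i=y_i=|M_i:M_{i-1}|^{1/2}$, or it extends to $M_i$. In the second case $G_{i-1}$ acts by affine transformations on the set of extensions, which is an affine space over the irreducible module $\Irr(M_i/M_{i-1})$. This space has $y_i$ points, and the orbit of $\theta_i$ has length $x_i$. If $|M_{i-1}|$ and $|M_i:M_{i-1}|$ are coprime, there is an invariant extension.
\item[(S2)] If all steps after the $i$th are exact, then $\theta_i$ is fully ramified in $G_i$ and $|G_i:M_i|=f^2$, where $f=\prod_{j>i}y_j$. If $\theta_i$ extends to a subgroup $U\le G_i$, then $|U:M_i|$ divides $f$. In particular, every prime divisor of $f$ divides $|M_i|$.
\item[(S3)] Given $X\trianglelefteq G$, we may take the steps \emph{inside $X$} until $M_i=X\cap G_i$. Then $\theta=\theta_i^X$ is irreducible, $\prod_{j\le i}y_j=|X|/\theta(1)$, and $\prod_{j\le i}x_j/y_j$ is the sum of $\theta'(1)^2/|X|$ over the irreducible constituents $\theta'$ of $\chi_X$.
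\end{enumerate}

\begin{lemma}\label{nonab}
Suppose that $M_{i-1}$ is a $p$-group, possibly trivial, and that $M_i/M_{i-1}$ is non-abelian. Then the step is inexact, and $m_i/y_i\ge y_i^{-1/3}$ if $y_i$ is large.
\end{lemma}

\begin{proof}
Write $Z=M_{i-1}$, $M=M_i$ and $\lambda=\theta_{i-1}$. Let $M/Z\cong S^k$ with $S$ simple, so that $|S|^{k/2}\le y_i\le|S|^k$. The obstruction to extending $\lambda$ has $p$-power order. Passing to an isomorphic character triple, we may thus assume that $Z$ is a central $p$-subgroup of $G_{i-1}$.

Let $\mathcal K$ be the $G_{i-1}$-class of a nontrivial $p'$-element of $M$ whose image lies in one simple factor. Its members lie in distinct nontrivial cosets of $Z$. Since $\sum_{\theta\in\Irr(M|\lambda)}\theta(1)\theta=\lambda^M$, the random variable $\omega(\theta)=\sum_{g\in\mathcal K}\theta(g)/\theta(1)$ has mean $0$ and variance $|\mathcal K|$. It is bounded by $|\mathcal K|$ and is constant on the orbit of $\theta_i$. Hence $|\mathcal K|\le4|\mathcal K|^2m_i/y_i$, that is,
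\[m_i/y_i\ge1/(4|\mathcal K|).\]
If $k\ge12$, then $4|\mathcal K|\le4k|S|\le|S|^{k/6}$ and we are done. So let $k\le11$ and let $S$ be large. If $S$ is alternating of degree $n$, a $3$-cycle or a $5$-cycle gives $|\mathcal K|\le kn^5$, which suffices.

Let $S$ be of Lie type, of rank $\ell$ over $\FF_q$ in characteristic $r$. By \cite[Theorem~1.3]{LMT}, the largest character degree $b$ of its simply connected cover is $O((1+\log\ell)^3|S|_r)$. Also $q^{\ell/2}|S|_r^2=O(\ell|S|)$ and $|\Out(S)|=O(\ell\log q)$. Therefore
$x_i/y_i\le k!\,(|\Out(S)|\,b^2/|S|)^k=o(1)$.
\end{proof}

\begin{lemma}\label{steps}
Suppose that $|G|>e^3$ and $e$ is large. For any choice of steps the following hold.
\begin{enumerate}[\upshape(a)]
\item The first step is inexact. At most two steps are inexact, and $y_i$ is large for each of them.
\item If steps $i\ne j$ are inexact and $f$ is the product of the remaining $y_k$, then $fm_i^2<y_i$ and $fy_j<y_i^2$. In particular $f<\min\{y_i,y_j\}$.
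\item If $M_{i-1}$ is a $p$-group, then $M_i/M_{i-1}$ is abelian.
\item Let $A\ne1$ be an abelian normal subgroup of order $v$, let $H=G/\bC_G(A)$, and let $m$ be the number of members of $\Irr(A)$ not lying under $\chi$. Then
\begin{equation}\label{hyp}
m^3<v^2\quad\text{and}\quad m^6|H|<v^5.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=d+e$ and $\eta=e/c$. Since $c^2>|G|>e^3$, we have
\begin{equation}\label{key}
c\eta^3<1,
\end{equation}
and so $\eta=o(1)$. Also $1-\eta=\prod x_i/y_i$, so $\eta\ge m_i/y_i$ for every $i$. Thus $y_i\ge1/\eta$ for an inexact step, and three inexact steps would contradict \eqref{key}. The first step is inexact because $1_{M_1}$ is invariant. This proves (a).

Part (b) follows from \eqref{key}, using $\eta^3\ge(m_i/y_i)^2/y_j$ and $\eta^3\ge y_i^{-3}$. Part (c) follows from \eqref{key} and Lemma~\ref{nonab}. In (d), (S3) gives $v\le c$ and $m/v\le\eta$. Now use \eqref{key} and $|H|\le|G|/v<\eta^{-6}/v$.
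\end{proof}

\section{Linear groups with a large orbit}\label{s:lin}

\begin{lemma}\label{sum}
Let a group act linearly on $W$, and let $B\ni0$ be an invariant subset. If every orbit outside $B$ has more than $(|B|-1)^2$ elements, then $B$ is a subgroup. In particular, if the action is irreducible, $W\setminus B$ is an orbit and $|B|^2<|W|$, then $B=\{0\}$.
\end{lemma}

\begin{proof}
The set $B^\#+B^\#$ is invariant and is too small to contain an orbit outside $B$.
\end{proof}

We need Hering's theorem \cite[Appendix~1]{Lie}, and a consequence of the main theorem of \cite{Lie} and its table of subdegrees.

\begin{theorem}[Hering, Liebeck]\label{HL}
Let $X\le\GL(W)$ be irreducible, where $|W|=w=p^n$ is large, and suppose that $X$ is not contained in a group $\GaL_1(w)$.
\begin{enumerate}[\upshape(a)]
\item If $X$ is transitive on $W^\#$, then $w=q^a$ with $a\ge2$, and $X$ has a normal subgroup $L=\SL_a(q)$, $\Sp_a(q)$ or $G_2(q)$ (with $a=6$ and $q$ even), acting naturally. The index $|X:L|$ divides $(q-1)\log_pq$.
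\item If $X$ has two orbits on $W^\#$, both of length at least $w/3$, then $X$ has a normal subgroup $\Omega^\pm_a(q)$ or $\mathrm{SU}_a(q)$ with $q\le3$, acting naturally. In particular $|X|>w^5$.
\end{enumerate}
\end{theorem}

In the rest of this section $H$ acts faithfully on an abelian group $V$ of order $v$, $O$ is an orbit, $B=V\setminus O$, and $m=|B|>0$.

\begin{lemma}\label{direct}
Let $H$ act linearly on $V=V_1\oplus V_2$ and satisfy \eqref{hyp}. Suppose that a subgroup $H^0$ of index at most $2$ acts irreducibly on both $V_i$, and that $|V_1|\ge|V_2|=w=p^n$ with $w$ large. Then $O=O_1\times V_2^\#$ for some $O_1\subseteq V_1$. The group $X$ induced by $H^0$ on $V_2$ is transitive on $V_2^\#$ or lies in $\GaL_1(w)$.
\end{lemma}

\begin{proof}
Put $w_1=|V_1|$. The set $O$ consists of one or two $H^0$-orbits of equal length. Their projections to $V_2$ have length at least $w/3$, and together miss at most $m/w_1<w^{1/3}$ vectors. By Lemma~\ref{sum} they cover $V_2^\#$.

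Let $x$ lie in the projection $O_1$ of $O$ to $V_1$. Put $B_x=\{y:(x,y)\in B\}$ and $u=|B_x|$. The $H^0$-orbit of $x$ has length at least $w_1/3$, so $m\ge uw_1/3$. By \eqref{hyp},
\begin{equation}\label{ubound}
u<3w^{1/3}\quad\text{and}\quad|X|<3^6w^4/u^6.
\end{equation}
The set $V_2\setminus B_x$ consists of one or two orbits of $H^0_x$ of equal length. So $B_x$ is a subgroup by Lemma~\ref{sum}, and $w-u$ divides $2|X|$. Also Theorem~\ref{HL}(b) and \eqref{ubound} give the last assertion.

Suppose that $u>1$, and write $w/u=p^j$. Then $n/2<j<n$ and $p^j-1$ divides $2|X|$. If $X\le\GaL_1(w)$, then $p^j-1\le2n\gcd(p^j-1,p^n-1)\le2nu$, contrary to \eqref{ubound}. So $X$ has a normal subgroup $L$ as in Theorem~\ref{HL}(a). If $j\le2$, then $w=p^3$ and $u=q=p$. If $j\ge3$, a primitive prime divisor of $p^j-1$ divides one of the factors $q^i-1$ of $|L|$, and then $p^j=q^i$. Thus $u\ge q$ in all cases, and $u\ge q^2$ unless $L=\SL_a(q)$. Each possibility contradicts $|L|<3^6w^4/u^6$. Hence $u=1$.
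\end{proof}

\begin{hypothesis}\label{H}
$V$ is a vector space over $\FF_p$, and $H$ is a group of affine transformations of $V$ with irreducible linear part. The stabilizers of the points of $O$ are $p$-groups, and \eqref{hyp} holds.
\end{hypothesis}

Under this hypothesis, with $v$ large, we have $v/2\le|H|$ and $|H|_{p'}\le v$. Every invariant set of size at most $3v/4$ lies in $B$, and so does the fixed set of every nontrivial $p'$-element.

\begin{lemma}\label{AQ}
Assume Hypothesis~\ref{H}, and let $L\trianglelefteq H$ be quasisimple. Then $v$ is bounded in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $H$ is linear, $L$ is irreducible, and $m>1$.
\item $H$ contains no nontrivial translation, $\bC_H(L)=1$, and $L$ fixes no point.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $v$ is large. Put $S=L/\bZ(L)$ and $z=|\bC_H(L)|$, and write $|H|=zt|S|$, where $t$ divides $|\Out(S)|$. In case (a) let $\End_L(V)=\FF_Q$ and $v=Q^n$, so that $n\ge2$ and $z$ divides $Q-1$. In both cases $z<\sqrt v$, whence $v\le4|\Aut(S)|^2$. So $S$ is large and $\dim V=O(\log|S|)$. By the lower bounds of \cite{LS} for degrees in non-defining characteristic, $S$ is alternating or of Lie type in characteristic $p$. In the latter case let $\ell$ be its rank and $\FF_q$ its field.

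\medskip
(1) Suppose that $S$ is alternating, or that $\log_2q\le\ell$. The universal cover of $L$ then has an elementary abelian $r$-subgroup $R=\langle g_1\rangle\times\dots\times\langle g_k\rangle$, with $p\ne r\le5$, $k$ large and $\dim V=O(k^3)$, whose normalizer induces at least the alternating group on $\{g_1,\dots,g_k\}$. For alternating groups, take lifts of disjoint $3$-cycles or $5$-cycles. For classical groups, take elements of order $2$ or $3$ in the diagonal $2\times2$ blocks of a subgroup $\SL_{2k}(q)$ or $\SL_{2k}(q^2)$ with $k\ge\ell/5$.

View the weights of $R$ on $V\otimes\overline\FF_p$ as $k$-tuples. Their orbits have length less than $\binom k4$, so all but at most three entries of each weight are equal. In each orbit, the first two entries therefore differ for a proportion at most $6/k$ of the weights. So the noncentral element $g_1g_2^{-1}$ has at least $v^{1-6/k}$ fixed points. They lie in $B$, a contradiction.

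\medskip
(2) Now $\ell<\log_2q$ and $q$ is large. The order formula reads $|S|=q^D\Pi/\delta$, where $\Pi=\prod(1-\epsilon_iq^{-d_i})$ with roots of unity $\epsilon_i$. Both $\delta$ and $t$ are $q^{o(1)}$. Put $\varepsilon=m/v$. As $|H|/|O|$ is a power of $p$,
\[1-\varepsilon=\rho\Pi,\qquad\text{where }\rho=\frac{zt}{\delta p^j}\text{ for some }j\in\mathbb Z.\]
Since $\rho\to1$, we have $p^j\le2zt$. Also $\varepsilon^6<1/(v|H|)\le1/(|S|_{p'}|S|)$ by \eqref{hyp}.

Suppose that $S\not\cong\PSL_2(q)$. Put $\kappa=q$ for the Suzuki and Ree groups and $\kappa=q^2$ otherwise. Then $1/\Pi=1+\kappa^{-1}+O(\kappa^{-3/2})$ and $|S|_{p'}|S|\ge\kappa^{13/2-o(1)}$. Hence
\[|\rho-1-\kappa^{-1}|\le\kappa^{-13/12+o(1)}.\]
The field $\FF_Q$ lies in a splitting field for $L$. So, by \cite[Proposition~5.4.4]{KL}, $z$ divides $\kappa-1$, except that $z$ divides $q^3-1$ when $S={}^3D_4(q)$. Apart from that exception, $\rho-1-\kappa^{-1}$ is a rational number with denominator at most $\delta\max\{p^j,\kappa\}\le\kappa^{1+o(1)}$, so it is zero. For ${}^3D_4(q)$ it is $O(q^{-4})$ and has denominator at most $q^{3+o(1)}$, so again it is zero. Thus $\kappa+1$ divides $zt$. But $\gcd(\kappa+1,z)\le2$ and $t=q^{o(1)}$, a contradiction.

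\medskip
(3) Let $S=\PSL_2(q)$, so that $\Pi=1-q^{-2}$, and $Q\le q$ in case (a). If $n=2$, then $L=\SL_2(q)$ is transitive on $V^\#$ and $m=1$. If $n=3$, then $L=\Omega_3(q)$, and its $q^2=v^{2/3}$ singular vectors lie in $B$. Both are excluded, so $z\le\min\{q,v^{1/4}\}$ in (a) as well as in (b).

Now $\rho-1=O(v^{-1/3}+q^{-2})$ has denominator at most $zq^{o(1)}$, and $v\ge(q^2-1)/2$. Hence $\rho=1$. It follows that $z\le2$, $m=v/q^2$ and $v\le2|H|\le q^{3+o(1)}$. In case (a) we get $m^2<v$, contrary to Lemma~\ref{sum}. In case (b), the stabilizer in $L$ of a point of $B$ has index at most $q^{1+o(1)}$. By Dickson's list of subgroups it contains a Sylow $p$-subgroup of $L$. The class in $H^1(L,V)$ defining the action is therefore zero, and $L$ fixes a point, a contradiction.
\end{proof}

\begin{theorem}\label{linear}
Assume Hypothesis~\ref{H}, with $H$ linear and $v$ large. Then either $B=\{0\}$, or $B=V_1\cup V_2$, where $V=V_1\oplus V_2$ and $H$ interchanges $V_1$ and $V_2$.
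\end{theorem}

\begin{proof}
Suppose that $H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_k$ with $k\ge2$. The number of nonzero components is constant on $O$, so every coset of $V_k$ meets $B$. Thus $m\ge v^{1-1/k}$ and $k=2$. Lemma~\ref{direct} and symmetry give $O=V_1^\#\times V_2^\#$. From now on we assume that $H$ is primitive and $m>1$, and we derive a contradiction.

\medskip
(1) \emph{If $V$ is the space of $a\times b$ matrices over $\FF_q$, with $2\le a\le b$, and $H$ preserves rank, then $a=2$ and $b\ge4$.}

The matrices of rank less than $a$ have density between $q^{a-1-b}$ and $3/4$. They lie in $B$, so $ab<3(b-a+1)$, as required.

\medskip
(2) \emph{Every normal subgroup of $H$ spans a field or is irreducible.}

Otherwise, by primitivity, $H$ acts semilinearly and preserves a decomposition $V=\FF_q^2\otimes W$, where $w=|W|=q^b$ and $b\ge4$ by (1). Let $X\le\GaL_b(q)$ be the group induced on $W$, together with all scalars. It is irreducible. Put $\varepsilon=m/v$, and note that $\varepsilon q^2<q^{2-2b/3}=o(1)$.

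The row spaces of the members of $O$ are lines in the projective space of $W$. Let $\Omega$ be an $X$-orbit of points that meets these lines, and let $\alpha$ be its density. The number $\nu$ of points of $\Omega$ on a random line has mean $(q+1)\alpha$. Since any two points lie on just one line, its variance is at least $(q+1)\alpha(1-\alpha)/2$. But $\nu$ takes a fixed value $\nu_0\ge1$ with probability at least $1-\varepsilon$. So the mean is at least $1/2$, and the variance is at most $\varepsilon(q+1)^2=o(1)$. This gives first $\alpha=1-o(1)$, then $(q+1)(1-\alpha)=o(1)$, and finally $\nu_0=q+1$. Hence at most $m/w<w^{1/3}$ vectors of $W$ lie outside $\Omega$. By Lemma~\ref{sum}, $X$ is transitive on $W^\#$.

If $X\le\GaL_1(w)$, then $w^2/2\le|H|\le q^3w\log_pw$, which is false since $q^3\le w^{3/4}$. So $X$ has a normal subgroup $L$ as in Theorem~\ref{HL}(a), with natural module $W=\FF_Q^a$. As $|L/\bZ(L)|>|\mathrm P\GaL_2(q)|$, we have $1\otimes L\trianglelefteq H$. Thus $V$ is the space of $2\times a$ matrices over $\FF_Q$, and $a\ge4$ by (1). If $L=\SL_a(Q)$, every stabilizer contains $\SL_2(Q)$, which is not a $p$-group. Otherwise $L$ preserves a symplectic form. The matrices with totally isotropic row space then form an $H$-invariant set of density between $1/Q$ and $3/4$, and $1/Q>v^{-1/3}$. This proves (2).

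\medskip
(3) Let $Z$ be a maximal abelian normal subgroup of $H$. It spans a field, so $|H:\bC_H(Z)|\le\log_pv$. Also $Z$ is semiregular on $B^\#$, so $|Z|<m$ and hence $\bC_H(Z)>Z$. Choose $K\trianglelefteq H$ minimal subject to $K\le\bC_H(Z)$ and $K\not\le Z$. Then $K$ is non-abelian, so it is irreducible by (2). Moreover $\bC_H(K)=Z$, and $K/\bZ(K)$ is a chief factor of $H$. Write $\End_K(V)=\FF_Q$ and $v=Q^n$, where $n\ge2$.

If $K/\bZ(K)$ is abelian, it has order $n^2$, and
\[Q^n/2\le|H|\le n^{2+4\log_2n}\,Q\log_pQ.\]
This bounds $v$. So $K$ is a central product of $k$ quasisimple groups, and $V$ is a tensor product of $k$ spaces of the same dimension $a\ge2$ over $\FF_Q$, permuted by $H$. The case $k=1$ is excluded by Lemma~\ref{AQ}, and $k=2$ by (1). For $k\ge3$ we have
\[Q^{a^k}/2\le|H|\le k!\,Q^{1+k(a^2-1)}\log_pQ.\]
This forces $(a,k)=(2,3)$ with $Q$ large. Then $H$ preserves the zero set of Cayley's hyperdeterminant. Viewing a tensor as a pair $(Y_1,Y_2)$ of $2\times2$ matrices, this is the discriminant of $\det(xY_1+yY_2)$. For each invertible $Y_1$ it vanishes for exactly $Q^3$ matrices $Y_2$. The zero set thus has density between $1/(2Q)$ and $3/Q$, so $m\ge v/(2Q)>v^{2/3}$. This is the final contradiction.
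\end{proof}

\begin{lemma}\label{affine}
Assume Hypothesis~\ref{H}, with $v$ large and $m^2<v$. Then $m=1$.
\end{lemma}

\begin{proof}
If $H$ fixes a point, use Lemma~\ref{sum}. Suppose that it does not. Being intransitive, $H$ contains no nontrivial translation. So a normal subgroup $K\ne1$ has $\bC_V(K)=0$. It therefore fixes at most one point, and hence none. Thus $K$ is neither a $p$-group nor a $p'$-group.

The socle of $H$ is now a product $E=L_1\times\dots\times L_k$ of non-abelian simple groups, and $H^1(E,V)\ne0$. By the K\"unneth formula, an irreducible $E$-module with nonzero first cohomology is centralized by all but one of the $L_i$. Clifford's theorem then gives $V=\bigoplus[V,L_i]$. If $k\ge2$, a nontrivial $p'$-element of some $L_i$ has at least $\sqrt v$ fixed points, contrary to $m^2<v$. So $k=1$, which contradicts Lemma~\ref{AQ}(b).
\end{proof}

\section{The case of a normal subgroup $N_1\times N_2$}\label{s:two}

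\begin{theorem}\label{two}
Let $A=N_1\times N_2\trianglelefteq G$, where $N_i$ is elementary abelian of large order $q_i=p_i^{a_i}$. Suppose that $G$ permutes $\{N_1,N_2\}$, with kernel $G^0$. Suppose that the group $H_i$ induced by $G^0$ on $V_i=\Irr(N_i)$ is irreducible, and is transitive on $V_i^\#$ or lies in $\GaL_1(q_i)$. Assume that $G$ is transitive on $V_1^\#\times V_2^\#$, and that a member $\lambda\times\mu$ of this set is fully ramified in its stabilizer $I$, with $|I:A|=f^2$. If $fq_1<q_2^2$ and $fq_2<q_1^2$, then $f=1$.
\end{theorem}

\begin{proof}
Put $K=\bC_G(A)$, $H=G/K$ and $H^0=G^0/K$. We have $f<\min\{q_1,q_2\}$. As in (S2), $I/A$ is a $\{p_1,p_2\}$-group, and so it is solvable. Note that $K\le I$.

\medskip
(1) \emph{For each $i$, either $H_i\le\GaL_1(q_i)$ (type I), or $H^0$ has a normal subgroup $L_i\cong\SL_2(\sqrt{q_i})$ that acts naturally on $N_i$ and trivially on the other factor (type II).}

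Let $L\trianglelefteq H_1$ be as in Theorem~\ref{HL}(a). Suppose that $L$ is not contained in $\bC_{H^0}(N_2)$, regarded as a subgroup of $H_1$. Then $L/\bZ(L)$ is also a composition factor of $H_2$. Hence $p_1=p_2=p$, and the solvable residual $\hat L$ of $H^0$ is quasisimple and acts nontrivially on both $V_i$. Now $\bO_p(\hat L_\lambda)$ is normal in $H^0_\lambda$ and has a proper nonzero fixed space on $V_2$. This is impossible, because $H^0_\lambda$ has one or two orbits of equal length on $V_2^\#$. So $L\le\bC_{H^0}(N_2)$. Then $L_\lambda\le I/K$ is solvable, which forces $L=\SL_2(\sqrt{q_1})$.

\medskip
Let $F\trianglelefteq H^0$ be the abelian group of elements that act on each $V_i$ as scalars, from $\FF_{q_i}$ in type I and from $\FF_{\sqrt{q_i}}$ in type II. If $i$ has type I, the image of $F$ in $\FF_{q_i}^*$ has index at most $2a_1a_2$. If both have type I, then $F$ has index at most $2a_1a_2$ in $\FF_{q_1}^*\times\FF_{q_2}^*$.

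Let $E_i$ be the least common multiple of the numbers $p_i^j-1$ with $1\le j<2a_i$ and $j\ne a_i$. If a $p_i'$-element $g$ acts on a $p_i$-group, and all its composition factors there have such dimensions $j$, then $g^{E_i}$ acts trivially. On the other hand, $\gcd(E_i,q_i-1)$ divides $(q_i-1)/\Phi_{a_i}(p_i)$. So in type I the group $F^{E_i}$ acts nontrivially on $V_i$. In type II the $E_i$th power of an element of order $\sqrt{q_i}+1$ is noncentral, and so has normal closure $L_i$.

For $p\in\{p_1,p_2\}$, let $P$ be a Sylow $p$-subgroup of $K$. Put $A_p=A\cap P$, $G^*=\bN_G(P)$ and $D=\bC_{G^*}(P/A_p)$. By the Frattini argument $G=KG^*$, so $\bar D=DK/K$ is normal in $H$.

\medskip
(2) \emph{For some $p$, either $\bO_{p'}(\bar D)$ acts nontrivially on $A_p$, or $\bar D$ contains a group $L_i$ with $p_i=p$.}

Suppose that $p_1\ne p_2$. Since $|K:A|<q_1q_2$, we may assume that $|P:N_1|<q_1$ for $p=p_1$. Then $\bar D$ contains the $E_1$th power of every $p'$-element of $H$, and (2) follows.

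Suppose that $p_1=p_2=p$, so that $K=P$. Let $W$ be the direct sum of the factors of a $G$-chief series of $K/A$. Then $\dim W<2\min\{a_1,a_2\}$, and the $p'$-elements of $\bC_H(W)$ lie in $\bar D$. It suffices to show that $\bC_H(W)$ contains some $L_i$ or meets $F$ nontrivially.

Assume first that both types are I. If, for some $i$, no $F$-composition factor of $W$ has dimension $a_i$, then $F^{E_i}$ centralizes $W$. Otherwise $a_1=a_2$ and just one factor has this dimension, so $F^{E_1}$ induces a cyclic group on $W$. But $F^{E_1}$ is not cyclic, as it has index at most $2a_1^2$ in the direct square of a cyclic group of order at least $\Phi_{a_1}(p)$.

Assume now that $1$ has type II and that $W_1=[W,L_1]\ne0$. A nontrivial irreducible $\FF_pL_1$-module has dimension at least $a_1$. So $W_1$ is irreducible for $L_1$, and $\dim\bC_W(L_1)<a_2$. The field $\End_{L_1}(W_1)$ has degree at most $\frac12\dim W_1<a_2$. Hence $g^{E_2}$ centralizes $W$ for every $p'$-element $g\in H$ that commutes with $L_1$. Thus $F^{E_2}$ (type I) or $L_2$ (type II) is as required. This proves (2).

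\medskip
(3) \emph{The case $p=p_1=2$ and $L_1\le\bar D$ does not occur.}

Let $\tilde L$ be the solvable residual of the preimage of $L_1$ in $D$. It contains $N_1$. It centralizes $P/A_p$ and $N_2$ and is perfect, so it centralizes $P/N_1$. Since $L_1$ has trivial Schur multiplier, it follows that $\tilde L\cap P=N_1$. Hence some $t\in\tilde L$ with $t^2\in N_1$ maps to an involution of $L_1$. We have $\bC_{N_1}(t)=[N_1,t]$, so we can arrange that $t^2=1$. By transitivity we may take $\lambda$ to be trivial on $[N_1,t]$, so that $t\in I\setminus A$.

Let $g\in I$ satisfy $t^g=tn_1n_2$ with $n_i\in N_i$. Then $g\in G^0$, since $t$ centralizes $N_2$ but not $N_1$. As $t^g$ is an involution, $n_1\in\bC_{N_1}(t)\le\ker\lambda$ and $n_2^2=1$. If $p_2$ is odd, then $n_2=1$. If $p_2=2$, then $\tilde L\trianglelefteq G^0$, and again $n_2=1$. So $\lambda\times\mu$ is trivial on every commutator $[t,g]\in A$ with $g\in I$. This is impossible for a fully ramified linear character and an element $t\notin A$.

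\medskip
(4) If $p$ is odd and $L_i\le\bar D$, then $\bZ(L_i)\le\bO_{p'}(\bar D)$. So in all cases $Z=\bO_{p'}(\bar D)$ acts nontrivially on $A_p$. The normal subgroup $A_1=[A_p,Z]$ of $G$ is $N_1$, $N_2$ or $A$. The preimage of $Z$ in $D$ has a normal Sylow $p$-subgroup $D\cap P$, with a complement $R$, and $[P,R]=A_1$. The Frattini argument gives $G^*=A_1\rtimes\bN_{G^*}(R)$. Since $G^*$ contains a Sylow $p$-subgroup of $G$, Gasch\"utz's theorem shows that $G$ splits over $A_1$.

If $A_1=A$, then $\lambda\times\mu$ extends to $I$, and $f=1$. Otherwise, say $A_1=N_1$. Then $G=G^0$, and $\lambda$ extends to its stabilizer $T$. By Gallagher's theorem, the group $T/N_1$, of order $f^2q_2(q_2-1)$, has an irreducible character of degree $f(q_2-1)$. Its parameter is $f$, and it has the abelian normal subgroup $A/N_1$. If $f>1$, then \eqref{lewis} gives $f\ge q_2$, a contradiction.
\end{proof}

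\section{The case of a unique minimal normal subgroup}\label{s:one}

\begin{theorem}\label{one}
Suppose that $|G|>e^3$, that $e$ is large, and that $G$ has a unique minimal normal subgroup $N$. Then only the first step is inexact.
\end{theorem}

\begin{proof}
Suppose that step $j>1$ is also inexact, and let $f$ be as in Lemma~\ref{steps}(b). By Lemmas~\ref{steps} and~\ref{sum}, $N$ is elementary abelian of order $q_1=p^a$, and $G$ is transitive on $\Irr(N)^\#$. Put $\lambda=\theta_1$, $T=G_1$, $C=\bC_G(N)$ and $K=\bO_p(G)$.

We have $\bO_{p'}(G)=1$. Also $G$ has no components. Otherwise, after taking the steps inside the centre of their product, we could take a non-abelian step, contrary to Lemma~\ref{steps}(c). Hence $\bC_G(K)\le K$.

\medskip
(1) \emph{The second inexact step.} By Lemma~\ref{steps}(c), (S1) and induction, $M_{j-1}$ is a $p$-group, and step $j$ is an affine action on a space of prime power order $q_2$. Here $fm_j^2<q_2$. If $p\nmid q_2$, there is a fixed point, so $m_j=1$ by Lemma~\ref{sum}. If $p\mid q_2$, then by (S2) the stabilizers are $p$-groups and the induced group has order at most $f^2q_2$. So Lemma~\ref{affine} gives $m_j=1$. Thus
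\[d=f(q_1-1)(q_2-1),\quad d+e=fq_1q_2,\quad fq_1<q_2^2,\quad fq_2<q_1^2.\]
In particular, $q_2$ and $f$ do not depend on the choice of steps.

Suppose that $p\nmid q_2$, and let $R$ be a complement to $M_{j-1}$ in $M_j$. Then $R$ acts faithfully on $K/\Phi(K)$, and $\bN_G(R)$ is transitive on $\Irr(R)^\#$. So $q_2-1\le\log_p|K|=O(\log q_2)$, which is false. Hence $q_2=p^b$ with $a<2b$, and
\[|T|_{p'}=q_2-1,\qquad|G:N|_p=f^2q_2.\]
A $p'$-subgroup of $T$ has a fixed point in every exact step. We may therefore choose the $\theta_i$ so that it lies in $G_{j-1}$, and it then acts without nontrivial fixed points on $M_j/M_{j-1}$. In particular, if $p$ is odd, the Sylow $2$-subgroups of $T$ are cyclic or generalized quaternion.

\medskip
(2) \emph{It is impossible that $q_1=q^3$, $q_2=q^2$ and $\SL_3(q)\trianglelefteq G/C$.}

In this situation $f<q$, and $T/C$ has a normal subgroup $W\rtimes\SL_2(q)$ with $|W|=q^2$. So $C=K$ and $|K:N|\le f^2q_2/q^3<q$. Take the steps inside $K$, ending at $(G_i,M_i,\theta_i)$. All but the first are exact, so $|T:G_i|\le f<q$. Hence $G_i/M_i\cong G_iK/K$ contains $W\rtimes\SL_2(q)$, which has no proper subgroup of index less than $q$.

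Take $W$ as the next chief factor. Since $f<q$, this step is inexact. The extension $\theta_{i+1}$ of $\theta_i$ is fixed by a subgroup $U/M_i$ of order $q$ in the complement $\SL_2(q)$. This complement has trivial Schur multiplier, so $\theta_i$ extends to $U$. Restriction is a bijection $\Irr(M_{i+1}U|\theta_{i+1})\to\Irr(U|\theta_i)$ by \cite[Corollary~4.2]{Is3}, so $\theta_{i+1}$ extends to $M_{i+1}U$. Now (S2) gives $q\le f$, a contradiction.

\medskip
(3) \emph{There is a $p'$-element $g\in C$ such that $p$ has order $b$ modulo $|g|$, where $|g|$ is a prime, or else $|g|=4$ and $b=2$.}

Apply Theorem~\ref{HL}(a) to $G/C$. Let $b\ge3$, and suppose that no primitive prime divisor of $p^b-1$ divides $|C|$. Then $|T:C|\ge\Phi_b(p)/b>a$, so $G/C\not\le\GaL_1(q_1)$. Thus $G/C$ has a normal subgroup $L$ acting on $\FF_q^n$ as in Theorem~\ref{HL}(a). Its point stabilizer $L_\lambda$ involves $\SL_{n-1}(q)$, $\Sp_{n-2}(q)$ or $\SL_2(q)$ respectively. A primitive prime divisor of $p^b-1$ divides $q-1$ or a factor $q^i-1$ of $|L_\lambda|$. Since $a<2b$, this gives $q_2=q^i$ with $n/2<i<n$. As $|L_\lambda|_{p'}\le q_2-1$, only the case excluded in (2) remains.

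If $b=1$, then $a=1$ and $T=C$. If $b=2$, then $a\le3$, and $|T:C|_{p'}$ divides $6(p-1)$ by (2). So $(p+1)/\gcd(p+1,6)$ divides $|C|$. Either this number has an odd prime divisor, or it is a large power of $2$ and $C$ has an element of order $4$. This proves (3).

\medskip
(4) Let $z\in\langle g\rangle$ have prime order. An $\FF_p\langle g\rangle$-module on which $z$ acts nontrivially has order at least $q_2$. Let $X$ be the largest normal subgroup of $G$ that lies in $K$ and is centralized by $z$. Then $N\le X<K$. Choose a chief factor $W=Y/X$ of $G$ with $Y\le K$, and put $J=\bC_G(X)$ and $M=Y\cap J$. The element $z\in J$ acts nontrivially on $W$, so $Y=MX$.

Take the steps inside $X$, keeping $g$ in the stabilizers, and let them end at $(G_i,M_i,\theta_i)$. By (1), all but the first are exact. We have $\langle J,g\rangle\le G_i$ and $MM_i/M_i\cong W$.

Suppose that $X>N$. By (S3), the characters in $\Irr(X)$ that are nontrivial on $N$ form one $G$-orbit. Every $G$-invariant class function on $X$ is therefore constant on each coset $xN\ne N$. So $q_1$ divides $|G:\bC_G(x)|$ for $x\in X\setminus N$. Since $M\le\bC_G(x)$, we get
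\[|W|\le f^2q_2/q_1<q_2^2.\]
If $g=z$, Clifford's theorem shows that $W$ is irreducible for $J$. If $g\ne z$, then $q_2=p^2$ and $f>1$, which forces $f=p$ and $q_1=p^2$. Then $|W|=p^2$, and $W$ is irreducible for $\langle g\rangle$.

Suppose that $X=N$. Then $J=C$ contains $g$, and $|W|\le f^2q_2<q_2^3$. So $W$ is a sum of at most two irreducible $C$-modules, each of order at least $q_2$.

\medskip
(5) Assume that $W$ is irreducible for $G_i$, and take it as the next chief factor. Suppose first that $\theta_i$ extends. As $|W|\ge q_2>f$, the step is inexact, so there is a $G_i$-invariant extension $\hat\theta$. The group $M$ centralizes $M_i$, and hence acts by scalars in $\hat\theta$. Thus $[M,J]\le\ker\hat\theta$. But $[M,J]$ is a nontrivial normal subgroup of $G$, so it contains $N$, and $\hat\theta$ lies over $\lambda\ne1$. This is a contradiction.

So $\theta_i$ is fully ramified. Then $|W|\le f^2$, and $M'\ne1$, whence $N\le M'$. By (4), $W$ is irreducible for $J$ or has order $p^2$. In either case it carries at most $|W|^{1/2}$ alternating $J$-invariant forms. (For irreducible $W$, the invariant bilinear forms make up a space of dimension at most $1$ over $\End_J(W)$. If $W$ is one-dimensional over this field, the alternating ones have at most half of its $\FF_p$-dimension.) Since $J$ centralizes $M'\le X$, the characters of $M'$ give distinct such forms through the commutator map. Hence $q_1\le|M'|\le f$, a contradiction.

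\medskip
(6) Thus $W$ is reducible for $G_i$. By (4), $X=N$, $M=Y$, and $W$ is a sum of two irreducible $C$-modules, with $|W|\ge q_2^2$. The commutator forms $\beta_\lambda$ on $W$, for $\lambda\in\Irr(N)^\#$, are $C$-invariant and are conjugate under $G$.

Consider the steps inside $M$ after the first. If $\beta_\lambda$ is trivial, the product of their $y_k$ is $|W|$, so $|W|\le fq_2$. If $\beta_\lambda$ is nondegenerate, they are exact, so $|W|\le f^2$. Both are impossible. The radicals of the $\beta_\lambda$ are therefore irreducible $C$-submodules. They are not all equal, because $W$ is irreducible for $G$. If $\beta_\lambda$ and $\beta_{\lambda'}$ have different radicals, then $W$ is the direct sum of these radicals, and $\beta_{\lambda\lambda'}=\beta_\lambda\beta_{\lambda'}$ is nondegenerate. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
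Let $|G|>e^3$ with $e$ large. By Lemma~\ref{steps}, every minimal normal subgroup of $G$ is abelian and large.

Suppose that $G$ has a unique minimal normal subgroup $N$, a $p$-group. By Theorem~\ref{one} and (S2), the constituents of $\chi_N$ are fully ramified in their stabilizers, and these stabilizers are $p$-groups. By Lemma~\ref{steps}(d), Theorem~\ref{linear} applies to $V=\Irr(N)$. If $B=\{0\}$, then $\chi$ is the only irreducible character that is nontrivial on $N$, and $N^\#$ is a conjugacy class. So $\chi$ is a Gagola character. Here $e$ is a power of $p$ and $d=e(|N|-1)$, and \eqref{lewis} gives $|N|\le e$. This is (i). Otherwise, write $A=N=N_1\times N_2$ according to the decomposition $V=V_1\oplus V_2$.

Suppose instead that $G$ has distinct minimal normal subgroups $N_1$ and $N_2$, with $|N_1|\ge|N_2|$, and put $A=N_1\times N_2$. Take $M_1=N_1$ and $M_2\le A$. The second step is inexact, since $\theta_1\times1$ is invariant. By Lemmas~\ref{steps}(b) and~\ref{sum}, $G$ is transitive on $\Irr(N_1)^\#$. By Lemma~\ref{direct}, the constituents of $\chi_A$ are all the characters that are nontrivial on both factors. The steps outside $A$ are exact, so these constituents are fully ramified in their stabilizers.

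In both remaining cases, with $q_i=|N_i|$, we have $d=f(q_1-1)(q_2-1)$ and $d+e=fq_1q_2$, where $f^2|A|$ is the order of a stabilizer. Since $e/(d+e)\ge1/q_i$, the inequality \eqref{key} gives $fq_1<q_2^2$ and $fq_2<q_1^2$. The condition on the groups $H_i$ in Theorem~\ref{two} holds by Lemma~\ref{direct}. Hence $f=1$, which is (ii).
\end{proof}

\section{Groups with $|G|$ close to $e^3$}\label{s:ex}

We first show that the bound $e^3$ is asymptotically sharp. Let $G=\AGL_2(q)$. The stabilizer in $\GL_2(q)$ of a nontrivial character of the translation group is $\AGL_1(q)$. So $G$ has an irreducible character with
\[d=(q^2-1)(q-1),\qquad d+e=q^3,\qquad e=q^2+q-1,\]
and $|G|/e^3\to1$. Case (i) of Theorem~\ref{main} fails because $e$ does not divide $d$. Case (ii) fails because $G$ has no abelian normal subgroup of order $q^3$.

Next we show that $e_0>94$. Let $H\le\GaL_1(2^{10})$ be generated by the nonzero $11$th powers and the Frobenius automorphism, so that $|H|=930$. This is one of the solvable rank $3$ groups of \cite{FK}. As $2$ is a primitive root modulo $11$, the group $H$ acts regularly on the $930$ nonzero elements that are not $11$th powers. The same holds for its action on the dual space. Thus $G=\FF_{2^{10}}\rtimes H$ has a character with $d=930$ and $e=94$, and
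\[|G|=952320>830584=e^3.\]
Here $e$ is not a prime power, and $q_1q_2=2^{10}$ is incompatible with $q_1+q_2=95$. So neither (i) nor (ii) holds.

\begin{proof}[Proof of Corollary~\ref{cor}]
The group $\AGL_1(q_1)\times\AGL_1(q_2)$ has parameter $q_1+q_2-1$, which gives the lower bound. The upper bound follows from Theorem~\ref{main}.

F.~Cohen and J.\,L.~Selfridge \cite{CS} found an arithmetic progression of odd numbers none of which is a sum of two prime powers. Let $e+1$ run through it, so that $e$ is even and $\mathcal P(e)=0$. Pass to a subprogression in which $e\ge e_0$ and $e$ is divisible by a fixed odd prime. Then $e$ is never a prime power, and $\mathcal M(e)\le e^3$.
\end{proof}

It would be interesting to know whether the group above is the only exception to Theorem~\ref{main} with $e>1$. The asymptotic arguments used here do not decide this.

\end{document}
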